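# The Sharp Rayleigh–Taylor Threshold for the Abels–Garcke–Grün Model: Classical Limit and Collapse at Small Mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surface tension prevents the Rayleigh–Taylor instability up to a critical value of gravity. We determine this value for thin interfaces in the Abels–Garcke–Grün model with arbitrary densities, in terms of the thickness $l$ and the mobility $m$. In a horizontally periodic layer we find an explicit threshold $g_*(m)$. The flat interface is nonlinearly unstable above it for every $m>0$, and nonlinearly exponentially stable below it when $m\gg l^4$. In particular, the classical threshold is recovered for $l^4\ll m\ll1$. The exponent $4$ is optimal. For $m\ll l^4$ a convective instability fed by the tails of the profile appears first, and the critical gravity collapses like $\sqrt m/l^2$, with an explicit constant. In a general bounded container we show that, for $l^2\ll m\ll 1$, the threshold is given by the first Dirichlet eigenvalue of the interface.

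## 1. Introduction

A heavy fluid resting on a lighter one is prone to the Rayleigh–Taylor (RT) instability. For a sharp interface with surface tension $\gamma$ there is a simple criterion [5]. In a periodic layer with lowest wave number $k_1$ and density jump $[\rho]$, the flat interface is stable if $g[\rho]<\gamma k_1^2$ and unstable if $g[\rho]>\gamma k_1^2$. Nonlinear results for the free-boundary problem can be found in [16–19].

Diffuse-interface models replace the free boundary by a layer of thickness $l$, and they contain a second new parameter, the mobility $m$. They are routinely used to compute RT flows, so it matters whether they obey the same criterion. We study this question for the Abels–Garcke–Grün (AGG) model [1].

### 1.1. Problem setting

We consider the AGG system with gravity, in the form treated by Jiang, Lv and Wu [12]:
$$
\begin{cases}
\rho(\varphi)(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)-\varrho_1m\nabla\mu\cdot\nabla\mathbf v-\nu\Delta\mathbf v+\nabla P=\mu\nabla\varphi-g\rho(\varphi)\mathbf e_3,\\
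\operatorname{div}\mathbf v=0,\\
\partial_t\varphi+\mathbf v\cdot\nabla\varphi=m\Delta\mu,\qquad \mu=\sigma\big(l^{-1}\Psi'(\varphi)-l\Delta\varphi\big).
\end{cases}\tag{1.1}
$$
Here $\rho(\varphi)=\varrho_1\varphi+\varrho_2$ with $\varrho_2>\varrho_1>0$, the constants $\nu,\sigma,l,m$ are positive, and $\mathbf v=\mathbf 0$ on $\partial\Omega$. We make the following assumption on the potential.

**(A)** $\Psi\in C^\infty(-1,1)$ is even and $\Psi''(0)<0$. For some $\beta\in(0,1]$, it is smooth on $[-\beta,\beta]$, $\Psi'(\beta)=0$, and $\Psi'''>0$ on $(0,\beta)$.

The quartic and logarithmic double wells satisfy (A). Let $Q$ be the odd solution of $Q''=\Psi'(Q)$ with $Q(\pm\infty)=\pm\beta$. The domain $\Omega$ is either the layer $\mathbb T^2\times(-H,H)$ over a flat torus, or a smooth bounded container. We perturb the equilibrium $(\mathbf 0,\overline\varphi)$, $\overline\varphi=\overline Q(x_3/l)$, under one of two boundary conditions.

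- **(D)** $\varphi=\overline\varphi$ and $\mu=0$ on $\partial\Omega$. Here $\overline Q=Q$.
- **(N)** In the layer, $\partial_3\varphi=\partial_3\mu=0$ on $\partial\Omega$ and $\int\varphi=0$. Here $\overline Q$ is the odd increasing solution with $\overline Q'(\pm H/l)=0$; see Appendix A.

In both cases $\overline\mu=0$ and the heavy fluid lies on top.

### 1.2. Rayleigh–Taylor instability

In [12], stability is proved under sufficient conditions that require a large viscosity, a large mobility or an affine profile. Nonlinear RT instability is left there as an open problem. The obstacle is that the linearized system has no variational structure when $m>0$. For $m=0$ the method of Guo and Tice [10] is available, and capillarity thresholds were obtained in [11, 13]. For $m>0$, the classical dispersion relation was derived formally in [4], and the influence of $l$ and $m$ was studied numerically in [20], both in the Boussinesq approximation. A stabilizing effect of mass exchange was found for a sharp-interface model in [7].

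How $m$ should scale with $l$ is a long-standing modelling question [8, 15]. Abels and Lengeler [2] showed that the Young–Laplace law can fail in the limit when $m=l^\alpha$ with $\alpha>3$.

We prove nonlinear RT instability for thin interfaces and locate its onset. For the threshold, the critical scaling turns out to be $m\sim l^4$. To our knowledge, neither this scaling nor the instability below it has been described before.

*Outline of this paper.* Section 2 states the results. Section 3 reduces them to a spectral problem, and Section 4 analyzes that problem at small mobility. Sections 5 and 6 treat the layer and the container. The appendices contain facts about one-dimensional profiles.

## 2. Main Results

### 2.1. Preliminaries

The domain, $\Psi$, $\varrho_1$, $\varrho_2$, $\nu$ and $\sigma$ are fixed. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $l$, $m$, $g$, the wave number or the spectral parameter. We write $\|\cdot\|$ for the $L^2$ norm and set
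$$
\Theta=Q',\quad a=\sqrt{\Psi''(\beta)},\quad b=\int_{\mathbb R}\Theta,\quad s=\int_{\mathbb R}\Theta^2,\quad \gamma=\sigma s,\quad[\rho]=b\varrho_1 .
$$

Put $\phi=\varphi-\overline\varphi$. Let $\mathcal X_1$ be the space of $U=(\mathbf v,\phi)\in H^2\times H^4$ with $\operatorname{div}\mathbf v=0$ and $\mathbf v|_{\partial\Omega}=\mathbf 0$, subject to the following conditions. In case (D), $\phi=\Delta\phi=0$ on $\partial\Omega$. In case (N), $\partial_3\phi=\partial_3\Delta\phi=0$ on $\partial\Omega$ and $\int\phi=0$.

**Definition 2.1.** The equilibrium is *stable* if all sufficiently small data in $\mathcal X_1$ generate global strong solutions of (1.1) with $\|U(t)\|_{\mathcal X_1}\le Ce^{-ct}\|U(0)\|_{\mathcal X_1}$.

It is *unstable* if there are $\epsilon_0,C>0$ such that, for each small $\delta>0$, some strong solution satisfies
$$
\|U(0)\|_{\mathcal X_1}\le\delta,\qquad \min\{\|v_3(T)\|,\|\phi(T)\|\}\ge\epsilon_0\quad\text{for some }T\le C|\ln\delta| .
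$$
The constants here may depend on $l,m,g$. The *critical gravity* $g_c$ is the infimum of those $g\geq 0$ for which the equilibrium is not stable.

For $\kappa>0$ define
$$
Z(\kappa)=4\,\frac{\sinh\kappa\cosh\kappa+\kappa}{\sinh^2\kappa-\kappa^2},\qquad
B(\kappa)=\begin{cases}2\coth\kappa&\text{(D)},\\2\tanh\kappa&\text{(N)}.\end{cases}
$$
For $0\le x\le\kappa$ and $\operatorname{Re}p\ge0$ define
$$
\zeta_1(x)=\frac{x\sinh\kappa\,\sinh(\kappa-x)-\kappa(\kappa-x)\sinh x}{\sinh^2\kappa-\kappa^2},\qquad
e_p(x)=\frac{\sinh(\sqrt{1+p}\,(\kappa-x))}{\sinh(\sqrt{1+p}\,\kappa)} .
$$
In case (N), replace $\sinh$ by $\cosh$ in $e_p$. Finally, let $\mathcal I_\kappa(p)=\int_0^\kappa e_p\zeta_1\,dx$.

### 2.2. The threshold in a periodic layer

Let $\mathcal K$ be the set of lengths of the nonzero wave vectors of $\mathbb T^2$, and let $k_1=\min\mathcal K$. Set
$$
g_*=\frac{\gamma k_1^2}{[\rho]}\Big(1+\frac{m\nu k_1^2}{b^2}Z(k_1H)B(k_1H)\Big),\qquad
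g_\flat=\frac{2a^3\sigma\sqrt{m\nu}}{\pi\varrho_1l^2}\,\min_{k\in\mathcal K}\frac{k}{\mathcal I_{kH}(0)} .
$$
The next three statements hold for both (D) and (N).

**Theorem 2.1.** *For every $\eta\in(0,1)$ there is $\delta>0$ such that the following holds for $l\le\delta$.*

1. *For all $m>0$ and all $g\ge(1+\eta)g_*$, the equilibrium is unstable.*
2. *For all $m\ge l^4/\delta$ and $0\le g\le(1-\eta)g_*$, the equilibrium is stable.*

**Theorem 2.2.** *For every $\eta\in(0,1)$ and $N>4$ there is $\delta>0$ such that the following holds for $l\le\delta$ and $l^N\le m\le\delta l^4$.*

1. *For $(1+\eta)g_\flat\le g\le l^{\eta-1}g_\flat$, the equilibrium is unstable.*
2. *For $0\le g\le(1-\eta)g_\flat$, the equilibrium is stable.*

**Corollary 2.1.** *Fix $N$. For small $l$ and all $m\ge l^N$,*
$$g_c\asymp m+\min\{1,\sqrt m/l^2\}.$$
*If $m=m_0l^\alpha$ and $l\to0$, then $g_c/g_*\to1$ for $\alpha<4$, and $g_c/g_\flat\to1$ for $\alpha>4$. In particular,*
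$$
g_c\to\gamma k_1^2/[\rho]\quad(0<\alpha<4),\qquad g_c\asymp l^{\alpha/2-2}\to0\quad(\alpha>4).
$$

**Remark 2.1.** Below $m\sim l^4$, surface tension no longer protects the interface. A flow along the layer drags material out of the exponential tails of $\overline\varphi$. This material diffuses into the bulk, where its buoyancy reinforces the flow. For $4<\alpha<6$, every fixed $g>0$ is unstable once $l$ is small.

**Remark 2.2.** For $m\asymp l^4$ we determine only the order of $g_c$. For $\alpha\ge6$ we determine the onset, but a range of $g$ between $l^{\eta-1}g_\flat$ and $(1+\eta)g_*$ is not covered.

### 2.3. The threshold in a bounded container

Now let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with condition (D), which is the setting of [12]. Assume that the plane $x_3=0$ meets $\partial\Omega$ transversally and that $\Sigma=\Omega\cap\{x_3=0\}$ is connected. Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $\Sigma$, and put $g_i=\gamma\lambda_i/[\rho]$.

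**Theorem 2.3.** *Let $g$ range over a compact subset of $[0,\infty)\setminus\{g_1,g_2\}$. If $l$, $m$ and $l^2/m$ are sufficiently small, the equilibrium is stable for $g<g_1$ and unstable for $g>g_1$. In particular, $g_c\to\gamma\lambda_1/[\rho]$ in this limit.*

We believe that the exclusion of the single value $g_2$ is technical.

### 2.4. Strategy of proofs

Without gravity the linearized system is dissipative. We therefore treat buoyancy as an external force, in the spirit of the Birman–Schwinger principle. This gives a compact operator $T(\lambda)$ that maps a force to the resulting phase perturbation. Eigenvalues are the points where $I-GT(\lambda)$ is singular, $G$ being the scaled gravity.

Unless $\lambda$ and $m$ are both small, $T(\lambda)$ is close to an operator of rank one, which describes a displacement of the interface. When both are small, the bulk responds too. The main estimate, Proposition 4.1, bounds this response. For $m\ll l^4$, the response is governed by a sixth-order equation in the tails, which we solve by a Mellin transform.

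## 3. Reduction to a Spectral Problem

### 3.1. From the spectrum to the nonlinear problem

Let $\mathcal X=L^2_\sigma\times L^2$, with $\int\phi=0$ in case (N), and let $\mathbb P$ be the Helmholtz projection. Inverting $\mathbb P\rho(\varphi)$ on $L^2_\sigma$, we write (1.1) as $\partial_tU=\mathcal F(U)$. Since $\mu\in H^2$ and $H^1\cdot H^1\subset L^2$, the map $\mathcal F:\mathcal X_1\to\mathcal X$ is smooth near $0$. Its derivative $\mathcal L=\mathcal F'(0)$ corresponds to
$$
\begin{aligned}
&\overline\rho\,\partial_t\mathbf v-\nu\Delta\mathbf v+\nabla P=(\overline\varphi'\mu-g\varrho_1\phi)\mathbf e_3,\\
&\partial_t\phi+\overline\varphi'v_3=m\Delta\mu,\qquad \mu=\sigma\big(l^{-1}\Psi''(\overline\varphi)-l\Delta\big)\phi .
\end{aligned}\tag{3.1}
$$
The principal part $(\nu(\mathbb P\overline\rho)^{-1}\mathbb P\Delta,-m\sigma l\Delta^2)$ is self-adjoint and negative for the $\overline\rho$-weighted inner product. The rest is bounded from $L^2\times H^2$ to $\mathcal X$. Hence $\mathcal L$ is sectorial, with domain $\mathcal X_1$ and compact resolvent.

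**Lemma 3.1.** *If all eigenvalues of $\mathcal L$ have negative real part, the equilibrium is stable. If one has positive real part, it is unstable.*

*Proof.* The first assertion is [14, Theorem 9.1.2]. That theorem gives exponential decay in $\mathcal X_1$ for small data whenever $\mathcal F\in C^2(\mathcal X_1;\mathcal X)$ and $\mathcal F'(0)$ is densely defined and sectorial with negative spectral bound.

For the second assertion we use the standard construction of a backward solution; cf. [14, Theorem 9.1.3]. Let $\Lambda$ be an eigenvalue of largest real part, with eigenfunction $U_0$, and put $\omega=\frac32\operatorname{Re}\Lambda$. The operators $(\omega+i\tau-\mathcal L)^{-1}:\mathcal X\to\mathcal X_1$ are bounded uniformly in $\tau\in\mathbb R$. By reflection in time and Plancherel's theorem, $\partial_t-\mathcal L$ has a bounded right inverse from $e^{\omega t}H^1(\mathbb R_-;\mathcal X)$ to $e^{\omega t}H^1(\mathbb R_-;\mathcal X_1)$.

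Since $\mathcal F-\mathcal L$ vanishes to second order, the contraction principle gives, for small $c>0$, a solution
$$U(t)=c\operatorname{Re}(e^{\Lambda t}U_0)+O(e^{\omega t})\quad\text{in }\mathcal X_1,\qquad t\le0.$$
The components $v_3$ and $\phi$ of $U_0$ are nonzero. Indeed, $\phi=0$ forces $\mathbf v=\mathbf 0$, and $v_3=0$ forces $\phi=0$ because $\int\mu\bar\phi$ is positive definite (see below). So both components of $U(t_0)$ are nonzero for some $t_0<0$. The data $U(t_0-T)$, with $T\asymp|\ln\delta|$, prove instability. ∎

### 3.2. Normal modes in the layer

Put $D=H/l$ and $\mathcal S=-\partial_y^2+\Psi''(\overline Q)$ on $(-D,D)$, with Dirichlet or Neumann conditions. We use the following facts from Appendix A.

**(S)** The lowest eigenvalue of $\mathcal S$ is $O(e^{-cD})$. It has an even eigenfunction $\Theta_D=\Theta+O(e^{-cD})$ in $H^1$. All other eigenvalues are at least $c>0$.

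The eigenspaces of $\mathcal L$ split into horizontal Fourier modes. The zero mode has $v_3=0$ and contributes no eigenvalue with $\operatorname{Re}\lambda\ge0$, because $\mathcal S$ is positive on the admissible functions. For (D) this holds since $\Theta>0$ solves $\mathcal S\Theta=0$. For (N) it follows from (S) and $\int\phi=0$. In a mode $\xi\ne0$, the velocity component orthogonal to $\xi$ and $\mathbf e_3$ solves a heat equation and can be ignored.

For $k=|\xi|$, set $x=kx_3$. Measure $v_3$, $\mu$ and $\lambda$ in units of $\sigma/\nu$, $\sigma k$ and $\sigma k/\nu$, and define
$$
\kappa=kH,\quad\varepsilon=kl,\quad\hat m=m\nu k^2,\quad G=\frac{g\varrho_1}{\sigma k^2},\quad\hat\rho=\frac{\sigma\overline\rho}{\nu^2k},\quad\theta(x)=\frac1\varepsilon\overline Q'\Big(\frac x\varepsilon\Big).
$$
Note that $\kappa\ge\kappa_1:=k_1H$, $D=\kappa/\varepsilon$ and $\hat\rho\lesssim1$.

On $(-\kappa,\kappa)$ let $V=H_0^1$ for (D) and $V=H^1$ for (N), with norm $\|\cdot\|_1$ and dual norm $\|\cdot\|_{-1}$. Put
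$$A=1-\partial_x^2:V\to V',\qquad L=\varepsilon A+\varepsilon^{-1}\Psi''(\overline Q(x/\varepsilon)),$$
$$(w,\zeta)_2=(w'',\zeta'')+2(w',\zeta')+(w,\zeta),\qquad(w,\zeta)_\rho=(\hat\rho w',\zeta')+(\hat\rho w,\zeta).$$
After eliminating the pressure, the eigenvalue problem for $w=v_3\in H_0^2$ and $\phi,\mu\in V$ reads
$$(w,\zeta)_2+\lambda(w,\zeta)_\rho-(\theta\mu,\zeta)=\langle f,\zeta\rangle\quad\forall\zeta\in H_0^2,\tag{3.2}$$
$$\lambda\phi+\hat mA\mu+\theta w=0,\qquad L\phi=\mu,\tag{3.3}$$
with $f=-G\phi$.

Let $\delta_0$ be the Dirac mass at $0$. A direct computation gives
$$Z=\min_{\zeta\in H_0^2,\ \zeta(0)=1}\|\zeta\|_2^2,\qquad B=\min_{\zeta\in V,\ \zeta(0)=1}\|\zeta\|_1^2=\|\delta_0\|_{-1}^{-2}.$$
Let $\zeta_0$ be the first minimizer, which is even, and extend $\zeta_1$ as an odd function. Both solve $A^2\zeta=0$ away from $0$, and $\zeta_1'(0)=1$. Consequently
$$(w,\zeta_0)_2=Zw(0),\qquad(w,\zeta_1)_2=\|\zeta_1\|_2^2\,w'(0).\tag{3.4}$$
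Put $d=sB/b^2$ and $G_*=(s+\hat mdZ)/b$. Then $g/g_*=G/G_*$ for $k=k_1$. The two minimum characterizations show that $k^3Z(kH)$ and $kB(kH)$ increase with $k$. Hence $G/G_*\le g/g_*$ for every $k\in\mathcal K$.

### 3.3. The response operator

Let $\psi(x)=\varepsilon^{-1}\Theta_D(x/\varepsilon)$. By (S) and $\varepsilon\ge\kappa_1/D$, this is the ground state of $L$, with eigenvalue $\varepsilon(1+O(e^{-cD}))$. Write $\phi=L^{-1}\mu=h\psi+\chi$ with $\chi\perp\psi$, and put $E=(\phi,\mu)$. Then
$$
h=\frac{(\mu,\psi)}{s+O(e^{-cD})},\qquad\|\chi\|\lesssim\min\{\varepsilon,1\}\|\mu\|,\qquad\|\chi\|^2\lesssim\varepsilon E\lesssim\varepsilon|h|^2+\varepsilon^2\|\mu\|^2.\tag{3.5}
$$

Let $\operatorname{Re}\lambda\ge0$. By the Lax–Milgram theorem, (3.2)–(3.3) has a unique solution for each $f\in V'$, and
$$\|w\|_2^2+\lambda\|w\|_\rho^2+\hat m\|\mu\|_1^2+\bar\lambda E=\langle f,w\rangle.\tag{3.6}$$
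Define $T(\lambda)f=-\phi$. This operator is compact on $V'$, continuous in $\lambda$, and analytic for $\operatorname{Re}\lambda>0$. *A number $\lambda$ is an eigenvalue exactly when $f=GT(\lambda)f$ has a nonzero solution.*

The operator $K=L^{-1}A^{-1}$ is self-adjoint and positive on $V'$. By (3.5), $\|K\|\lesssim1$. Equation (3.3) gives
$$\phi=-K(\lambda K+\hat m)^{-1}\theta w,\qquad\|\mu\|_1=\|K^{-1}\phi\|_{-1},\qquad E=(K^{-1}\phi,\phi)_{-1}.$$
Since $\|\theta w\|_{-1}\lesssim\|w\|_1$, the real part of (3.6) yields, for all $k$,
$$\|T(\lambda)\|\lesssim\min\{(|\lambda|+\hat m)^{-1},\hat m^{-1/2}\}.\tag{3.7}$$

Now fix $k$ and let $l\to0$. By (3.5), $K$ converges in norm to $d^{-1}$ times the orthogonal projection onto $\delta_0$. Also $\theta w=bw(0)\delta_0+o(1)\|w\|_1$ in $V'$. The spectral theorem gives, uniformly in $\lambda$ and $\hat m$,
$$\phi=-\frac{b\,w(0)}{\lambda+\hat md}\,\delta_0+\frac{o(1)\|w\|_1}{|\lambda|+\hat m}\quad\text{in }V',\qquad\|K\|\to\frac1d.\tag{3.8}$$

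We shall also use a simple form of the operator Rouché theorem [9].

**Lemma 3.2.** *Let $\mathcal T_n$ be analytic families of compact operators near a closed disc. Suppose that $(I-\mathcal T_n)^{-1}$ is uniformly bounded on the boundary circle. Suppose also that $(I-\mathcal T_n)f_n\to0$ at the center, with $\|f_n\|\ge c>0$. Then $I-\mathcal T_n$ is singular somewhere in the disc for large $n$.*

*Proof.* Otherwise the maximum principle would bound the inverses at the center. ∎

## 4. The Response at Small Mobility

Throughout this section $\varepsilon$ is small, $\kappa\ge\kappa_1$ is arbitrary, and
$$\varepsilon^N\le\hat m\le1,\qquad|\lambda|\le1,\qquad\operatorname{Re}\lambda\ge0,\qquad\|f\|_{-1}\le1.$$
Constants may depend on $N$. Exponentially small terms are harmless, since all other quantities are bounded by powers of $1/\varepsilon$. Set
$$M=\frac{\hat m}{\varepsilon^4}=\frac{m\nu}{k^2l^4},\quad M_-=\min\{1,M\},\quad M_+=\max\{1,M\},\quad q=\frac{\lambda}{\varepsilon M},\quad p=\frac{q}{a^2\varepsilon^2}.$$
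Fix $\omega\in C_c^\infty(-\kappa_1,\kappa_1)$ equal to $1$ near $0$. From (3.6), (3.5) and (3.2) with $\zeta=\omega$ we get
$$\|w\|_2^2+\hat m\|\mu\|_1^2+|\lambda|E\lesssim1,\qquad|h|\lesssim1,\qquad M\|\chi\|^2\lesssim|q|^{-1}.\tag{4.1}$$
It remains to control $\chi$ when $q$ is bounded.

### 4.1. Estimates inside the layer

Define $R\ge0$ by $\Theta(R)=\Theta(0)\sqrt{M_-}$, and put $r=\varepsilon R\lesssim\varepsilon|\ln\varepsilon|$. The layer will behave like a rigid plate on $|x|<r$. With $y=x/\varepsilon$, introduce
$$u(y)=\varepsilon\sqrt{M_-}\,\mu,\qquad X(y)=\sqrt{M_-}\,\chi,\qquad W(y)=\frac{w+\lambda h}{\varepsilon^2M_+},\qquad\vartheta(y)=\frac{\overline Q'(y)}{\sqrt{M_-}}.$$
For $\big||y|-R\big|\le1$ we have $\vartheta\asymp1$ and $|\vartheta'|\lesssim1$. For $|y|\ge R$ we have $\vartheta\lesssim e^{-c(|y|-R)}$.

Put $\tilde f=f-\lambda(w,\cdot)_\rho$. Let $\mathsf w$ solve $A^2\mathsf w=\tilde f$ on each of $(-\kappa,0)$ and $(0,\kappa)$, clamped at both ends. It is bounded in $H^3$ of each half. Let $\zeta_\pm=|\zeta_1|\mathbf 1_{\pm x>0}$. Testing with $\zeta_\pm$ gives
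$$c_\pm:=\mathsf w''(0\pm)=\langle\tilde f,\zeta_\pm\rangle=\langle f,\zeta_\pm\rangle+O(|\lambda|).\tag{4.2}$$

**Lemma 4.1.** *If $|q|\le C_0$, then, with constants depending on $C_0$,*
$$\int\big(|u'|^2+\varepsilon^2|u|^2\big)\,dy\lesssim1,\qquad\int\big|M_+W''-\mathsf w''(\varepsilon y)\mathbf 1_{|y|>R}\big|^2\,dy\lesssim M_+.\tag{4.3}$$

*Proof.* We construct an approximate solution $(w^b,\mu^b)$, using real test functions $\zeta$.

*Step 1: the velocity.* The functional $(\mathsf w,\zeta)_2-\langle\tilde f,\zeta\rangle$ vanishes when $\zeta(0)=\zeta'(0)=0$. One integration by parts shows that it equals $(c_--c_+)\zeta'(0)$ plus a functional bounded on $H^1$. Hence
$$(\mathsf w,\zeta)_2-\langle\tilde f,\zeta\rangle=F_0\zeta(0)+(c_--c_+)\zeta'(0),\qquad|F_0|\lesssim1.$$
Let $w^a=0$ on $|x|\le r$. On $\pm x>r$ let
$$w^a=\mathsf w-\omega\,\big[\mathsf w(\pm r)+\mathsf w'(\pm r)(x\mp r)\big].$$
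Then $|w^a|\lesssim(|x|-r)_+^2$ and $\|w^a-\mathsf w\|_1+\|(w^a)''-\mathsf w''\mathbf 1_{|x|>r}\|\lesssim r$.

Fix $0\le j\in C_c^\infty(-1,1)$ with $\int j=1$, and put
$$w^b=w^a-\varepsilon^2\sum_\pm n_\pm\, j(y\mp R).$$
Choose $n_\pm$ so that $\theta\,[w^a\mathbf 1_{\pm x>0}-\varepsilon^2n_\pm j(y\mp R)]$ has integral zero. The bounds on $\vartheta$ give $|n_\pm|\lesssim1$, so $\|w^b-w^a\|_2\lesssim\sqrt\varepsilon$. Each of these two functions of integral zero has a primitive that vanishes at $\pm\kappa$ and is bounded by $C\varepsilon^2\sqrt{M_-}\,e^{-c|y\mp R|}$. Therefore
$$\|\theta w^b\|_{-1}^2\lesssim\varepsilon^5M_-\le\varepsilon\hat m.\tag{4.4}$$
Since $\mathsf w''=c_\pm+O(\sqrt r)$ for $0<\pm x<r$, and $r\le\sqrt\varepsilon$, we also have
$$(w^b,\zeta)_2-\langle\tilde f,\zeta\rangle=F_0\zeta(0)-c_+\zeta'(r)+c_-\zeta'(-r)+O(\sqrt\varepsilon)\|\zeta\|_2.\tag{4.5}$$

*Step 2: the chemical potential.* With $j_\varepsilon=\varepsilon^{-1}j(\cdot/\varepsilon)$, put
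$$\mu^b=\theta^{-1}\big[F_0j_\varepsilon(x)+c_+j_\varepsilon'(x-r)-c_-j_\varepsilon'(x+r)\big].$$
Then $(\theta\mu^b,\zeta)$ also has the form of the right-hand side of (4.5). Moreover,
$$(\mu^b,\theta)=F_0,\qquad\|\mu^b\|^2\lesssim(\varepsilon M_-)^{-1},\qquad\|\mu^b\|_1^2\lesssim(\varepsilon^3M_-)^{-1}.$$
By (3.5) and $|\lambda|\le C_0\varepsilon M$,
$$\hat m\|\mu^b\|_1^2+|\lambda|(L^{-1}\mu^b,\mu^b)\lesssim\varepsilon M/M_-=\varepsilon M_+.\tag{4.6}$$

*Step 3: the error.* The pair $(w^e,\mu^e)=(w-w^b,\mu-\mu^b)$ satisfies
$$(w^e,\zeta)_2-(\theta\mu^e,\zeta)=O(\sqrt\varepsilon)\|\zeta\|_2,$$
$$(\lambda L^{-1}+\hat mA)\mu^e+\theta w^e=-\theta w^b-(\lambda L^{-1}+\hat mA)\mu^b.$$
Test these with $w^e$ and $\mu^e$, and add the first identity to the conjugate of the second. The coupling terms cancel. Since $\operatorname{Re}\lambda\ge0$, (4.4) and (4.6) give
$$\|w^e\|_2^2+\hat m\|\mu^e\|_1^2+|\lambda|(L^{-1}\mu^e,\mu^e)\lesssim\varepsilon M_+.$$
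Together with (4.6), this is (4.3) after rescaling. ∎

In the new variables, (3.2)–(3.3) imply
$$M_+W''''=\vartheta u+O(\sqrt\varepsilon),\qquad u''-\varepsilon^2u-qX=\vartheta W+O(e^{-c/\varepsilon}).\tag{4.7}$$
The first error is measured in $H^{-1}(dy)$ and the second in $L^2(dy)$.

### 4.2. Estimates in the bulk

For fixed $t\ge0$ let $x_t=\varepsilon(R+t)$, and let $e_{p,t}=e_p/e_p(x_t)$ on $(x_t,\kappa)$. By Appendix A,
$$|e_{p,t}(x)|\le2e^{-(x-x_t)},\qquad\|e_{p,t}\|\lesssim|1+p|^{-1/4}.\tag{4.8}$$

**Lemma 4.2.** *If $|q|\le C_0$, then*
$$
\Big|\int\Theta u\,dy\Big|\lesssim\varepsilon,\qquad|u(y)|\lesssim1+\min\{|y|,|y\mp R|\}^{1/2},\qquad|W(y)|\lesssim1+|y\mp R|^2,\tag{4.9}
$$
*and $\|a^2X-u\|_{L^2(dy)}\lesssim1$. Moreover, $\sqrt{M_-}\|\chi\|_{L^2(-x_t,x_t)}\to0$ as $\varepsilon\to0$, and*
$$\big\|a^2\sqrt{M_-}\,\chi(\pm x)-u(\pm(R+t))\,e_{p,t}(x)\big\|_{L^2(x_t,\kappa)}\lesssim e^{-ct}+\sqrt\varepsilon.\tag{4.10}$$

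*Proof.* The first bound restates $|h|\lesssim1$. With (4.3), it gives $|u(y)|\lesssim1+|y|^{1/2}$. If $R>0$, then $M_+=1$, and testing the first equation of (4.7) with $j(y\mp R)$ gives $|u(\pm R)|\lesssim1$. This proves the bound on $u$.

Let $\Pi$ be the $L^2(dy)$ projection onto $\Theta_D^\perp$. Since $(\mathcal S+\varepsilon^2)X=\Pi u$, we have in the weak sense
$$(\mathcal S+\varepsilon^2)(a^2X-\Pi u)=\Pi\big[(a^2-\Psi''(\overline Q))u+u''-\varepsilon^2u\big].$$
Here $|a^2-\Psi''(\overline Q)|\lesssim e^{-c|y|}$. By (4.3), the right-hand side is bounded in the dual of the form domain. By (S), $\mathcal S$ is $H^1$-coercive on the range of $\Pi$. As $\|u-\Pi u\|\lesssim\varepsilon$, the function $X_1=a^2X-u$ is bounded in $L^2(dy)$. In particular, $M_-\|\chi\|^2_{L^2(-x_t,x_t)}\lesssim\varepsilon(1+R+t)^2\to0$.

By (4.3), $W$ is an affine function plus $O(1+|y\mp R|^2)$. The second equation of (4.7) bounds $\vartheta W$ in $H^{-1}(\pm R-1,\pm R+1)$. This bounds the affine part and completes (4.9).

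Finally, regard $u$ as a function of $x$. Up to an exponentially small term, it solves
$$(A+p)u=-\varepsilon^{-2}\vartheta W-pX_1\quad\text{on }(x_t,\kappa).$$
Impose a Dirichlet condition at $x_t$. Since $\operatorname{Re}p\ge0$, the operators $p(A+p)^{-1}$ and $A(A+p)^{-1}$ are contractions on $L^2$. Thus $X_1$ contributes $O(\sqrt\varepsilon)$ in $L^2(dx)$. Also $|(A+\bar p)^{-1}F(x)|\lesssim(x-x_t)\|F\|$. By duality, the remaining source contributes at most
$$C\int_{x_t}^\kappa(x-x_t)\,\varepsilon^{-2}|\vartheta W|\,dx\lesssim\int_t^\infty(y-t)e^{-cy}(1+y^2)\,dy\lesssim e^{-c't}.$$
The boundary value contributes $u(R+t)e_{p,t}$. The side $x<0$ is identical. ∎

**Proposition 4.1.** *Under the assumptions of this section, $\|T(\lambda)\|\lesssim\max\{1,M^{-1/2}\}$.*

*Proof.* Use (4.1) if $|q|\ge1$. Otherwise use $|h|\lesssim1$ and Lemma 4.2 with $t=0$. ∎

Let $e_p^\pm=e_p(|x|)\mathbf 1_{\pm x>0}$ and $\mathcal B_pf=\sum_\pm\langle f,\zeta_\pm\rangle e_p^\pm$. Note that $\mathcal B_p^2=\mathcal I_\kappa(p)\mathcal B_p$.

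**Proposition 4.2.** *If $\varepsilon\to0$ and $M\to0$, then, uniformly in $\kappa$ and $\lambda$,*
$$\Big\|\frac{2a^3}{\pi}\sqrt M\,T(\lambda)-\mathcal B_p\Big\|\to0.$$

*Proof.* Take any sequence of parameters and forces, and pass to subsequences freely. The term $\sqrt Mh\psi$ tends to $0$ in $V'$.

Suppose $|p|\to\infty$. Then $\mathcal B_p\to0$ by (4.8). Also $\sqrt M\|\chi\|\to0$: use (4.1) if $|q|\to\infty$, and (4.8)–(4.10) with $t$ large if $q$ is bounded.

Suppose $p$ is bounded. Then $q\to0$, $\lambda\to0$ and $R\to\infty$, and we may assume $c_+\to c$. Locally uniformly, $\vartheta(R+y)\to\Theta(0)e^{-ay}$ and $\mathsf w''(\varepsilon(R+y))\to c$. By (4.3), (4.7) and (4.9), the translates $(W,u)(R+\cdot)$ converge locally uniformly to a solution of
$$W_*''''=\Theta(0)e^{-ay}u_*,\qquad u_*''=\Theta(0)e^{-ay}W_*,\qquad W_*''-c\mathbf 1_{y>0},\ u_*'\in L^2(\mathbb R).\tag{4.11}$$
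By Lemma B.1, $u_*(+\infty)=-\pi c/(2a)$. In (4.10), let first $\varepsilon\to0$ and then $t\to\infty$. This gives
$$\sqrt M\chi+\frac{\pi}{2a^3}\,c_+e_p\to0\quad\text{in }L^2(0,\kappa).$$
The same holds for $x<0$, and (4.2) finishes the proof. ∎

## 5. Stability and Instability in the Layer

By Lemma 3.1, it suffices to locate eigenvalues. We first confine them to low wave numbers. Put $g_0=m+\min\{1,\sqrt m/l^2\}$.

**Lemma 5.1.** *Let $l$ be small and $m\ge l^N$. If the mode $k$ has an eigenvalue with $\operatorname{Re}\lambda\ge0$, then $g\gtrsim\min\{k,l^{-1/4}\}\,g_0$.*

*Proof.* We have $G\|T(\lambda)\|\ge1$ and $g\asymp k^2G$. By (3.7), $g\gtrsim mk^4$ and $g\gtrsim k^3\sqrt m$. This suffices for $k\ge l^{-3/4}$.

For $k\le l^{-3/4}$ we have $\varepsilon\le l^{1/4}$ and $\hat m\ge\varepsilon^{4N+1}$. Use (3.7) if $|\lambda|+\hat m\ge1$, and Proposition 4.1 otherwise. In both cases $G\gtrsim\min\{1,\sqrt M\}$, that is, $g\gtrsim\min\{k^2,k\sqrt m/l^2\}$. ∎

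### 5.1. Proof of Theorem 2.1 (1)

Take $k=k_1$ and $\lambda>0$. All terms $o(1)$ refer to $l\to0$ and are uniform in $m$ and $\lambda$. Eliminating $\mu$, we find that $w=\mathcal Rf$ is the solution associated with the symmetric form
$$\mathfrak a(w)=\|w\|_2^2+\lambda\|w\|_\rho^2+\big((\lambda K+\hat m)^{-1}\theta w,\theta w\big)_{-1}.$$
In particular, $\|\mathcal R\|_{V'\to V}\lesssim(1+\lambda)^{-1}$. By (3.8),
$$T(\lambda)f=\frac{b\,(\mathcal Rf)(0)}{\lambda+\hat md}\,\delta_0+\frac{o(1)\|f\|_{-1}}{(1+\lambda)(\lambda+\hat m)}.\tag{5.1}$$
The rank-one part has the eigenvalue $\tau_0=b(\mathcal R\delta_0)(0)/(\lambda+\hat md)$, and $(\mathcal R\delta_0)(0)\ge1/\mathfrak a(\zeta_0)$.

To estimate $\mathfrak a(\zeta_0)$, note that $\mathcal S\overline Q'=0$ and $\zeta_0'(0)=0$ give
$$(L\theta\zeta_0,\theta\zeta_0)=\varepsilon\int\theta^2(\zeta_0'^2+\zeta_0^2)\to s,\qquad\|\theta\zeta_0\|_{-1}^2\to b^2/B.$$
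Apply Jensen's inequality to the concave function $t/(\lambda+\hat mt)$ and the spectral measure of $K^{-1}$. It bounds the last term of $\mathfrak a(\zeta_0)$ by $(s+o(1))/(\lambda+\hat md)$. Hence
$$b/\tau_0\le(\lambda+\hat md)(Z+C\lambda)+s+o(1).\tag{5.2}$$

Fix $\lambda_0>0$ so small that (5.2) gives $1/\tau_0(\lambda_0)\le(1+\eta/2)G_*$ for small $l$. For $\lambda\ge\lambda_0$, (5.2) also gives $\tau_0\gtrsim(1+\lambda)^{-1}(\lambda+\hat m)^{-1}$, with a constant depending on $\lambda_0$. By (5.1), $T(\lambda)/\tau_0$ is then a uniformly bounded rank-one projection plus $o(1)$.

So $T(\lambda)$ has exactly one eigenvalue $\tau(\lambda)=(1+o(1))\tau_0(\lambda)$, and it is simple. It depends continuously on $\lambda$, and it is real because $T(\lambda)$ is real. If $G\ge(1+\eta)G_*$, then $G\tau(\lambda_0)>1$, while $\tau(\lambda)\to0$ as $\lambda\to\infty$. Thus $G\tau(\lambda)=1$ for some $\lambda>\lambda_0$. ∎

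### 5.2. Proof of Theorem 2.1 (2)

Suppose that the assertion fails along a sequence with $l\to0$ and $m/l^4\to\infty$. Then there are eigenvalues with $\operatorname{Re}\lambda\ge0$ and $g\le(1-\eta)g_*\lesssim g_0$. By Lemma 5.1 we may assume that $k$ is fixed. We have $G\le(1-\eta)G_*$. After passing to a subsequence, one of two cases occurs.

**Case 1: $|\lambda|+\hat m\ge c>0$.** Then $G\lesssim|\lambda|+\hat m$. Normalize $\|w\|_2=1$ and put $h_0=-w(0)/(\lambda+\hat md)$. By (3.8),
$$\operatorname{Re}\lambda\,E+\hat m\|\mu\|_1^2\ge s|h_0|^2(\operatorname{Re}\lambda+\hat md)-o(1),$$
$$-G(\phi,w)=Gb|h_0|^2(\bar\lambda+\hat md)+o(1).$$
The real part of (3.6) therefore gives
$$1\le(Gb-s)|h_0|^2(\operatorname{Re}\lambda+\hat md)+o(1).$$
But $Gb-s\le(1-\eta)\hat mdZ$, and
$$\hat mdZ|h_0|^2(\operatorname{Re}\lambda+\hat md)\le Z|w(0)|^2\le1.$$
Hence $1\le1-\eta+o(1)$, a contradiction.

**Case 2: $\lambda\to0$ and $\hat m\to0$.** Now $M\to\infty$, and we may assume $G\to G_\infty<s/b$. Normalize $f=-G\phi$ by $\|f\|_{-1}=1$.

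We claim that $\|\chi\|\to0$. If $|q|\ge M^{-1/2}$, this follows from (4.1). So assume $q\to0$. Here $R=0$, $X=\chi$ and $\vartheta\to\Theta$. By (4.3) and (4.9), a subsequence satisfies $W\to\alpha_0+\alpha_1y$ in $C^1_{\rm loc}$ and $u\to u_*$ in $C_{\rm loc}$. By (4.7),
$$u_*''=\Theta\,(\alpha_0+\alpha_1y),\qquad u_*'\in L^2(\mathbb R),\qquad\int\Theta u_*=0.$$
Put $J(y)=\int_y^\infty t\,\Theta(t)\,dt$. It follows that $\alpha_0=0$, that $u_*$ is odd, and that $u_*'=-\alpha_1J$. Thus
$$|u_*(\pm\infty)|=\tfrac12|\alpha_1|\int J,\qquad(\theta\mu,\zeta_1)\to\int y\,\Theta u_*=-\alpha_1\int J^2.$$
Test (3.2) with $\zeta_1$. Since $w'(0)=\varepsilon MW'(0)$ and $\psi$ is even, (3.4) gives
$$\Big(\varepsilon M\|\zeta_1\|_2^2+\int J^2\Big)W'(0)=-G(\chi,\zeta_1)+o(1).$$
By (4.8), (4.10) and $|\zeta_1|\le|x|e^{-|x|}$,
$$\limsup|(\chi,\zeta_1)|\le\frac{|u_*(\infty)|+|u_*(-\infty)|}{2a^2}=\frac{|\alpha_1|}{2a^2}\int J.$$
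If $\alpha_1\ne0$, we obtain $G_\infty\ge2a^2\int J^2/\int J$. By (A.1) this exceeds $s/b$, which is impossible. So $u_*=0$, and Lemma 4.2 proves the claim.

Since $\|f\|_{-1}=1$, it follows that $|h|\gtrsim1$. Testing (3.3) with $\omega$ and using (4.1) gives $w(0)\to0$. As $|\zeta_0-1|\lesssim x^2$,
$$|(\theta\mu,\zeta_0-1)|\lesssim\varepsilon^2\|\mu\|_1\lesssim M^{-1/2}\to0.$$
Thus (3.2) with $\zeta=\zeta_0$ yields $(s-Gb)h\to0$. This contradicts $G_\infty<s/b$. ∎

### 5.3. Proof of Theorem 2.2

Consider a sequence of counterexamples with $l\to0$ and $m/l^4\to0$. Then $M\to0$ for every $k$. Put
$$G^\flat=\frac{\pi G}{2a^3\sqrt M}=\frac{g}{g_\flat}\cdot\frac1k\min_{k'\in\mathcal K}\frac{k'}{\mathcal I_{k'H}(0)}.$$
When Proposition 4.2 applies and $G^\flat$ is bounded, we have
$$GT(\lambda)=G^\flat\mathcal B_p+o(1),\qquad(I-G^\flat\mathcal B_p)^{-1}=I+\frac{G^\flat\mathcal B_p}{1-G^\flat\mathcal I_\kappa(p)}.\tag{5.3}$$

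*Stability.* Suppose there are eigenvalues with $\operatorname{Re}\lambda\ge0$ and $g\le(1-\eta)g_\flat\lesssim g_0$. By Lemma 5.1 we may fix $k$. Then $G\to0$, and (3.7) gives $\lambda\to0$. By (A.2),
$$G^\flat|\mathcal I_\kappa(p)|\le G^\flat\mathcal I_\kappa(0)\le1-\eta.$$
So (5.3) shows that $I-GT(\lambda)$ is invertible, a contradiction.

*Instability.* If $g/g_\flat$ is bounded, let $k$ be a minimizer in the definition of $g_\flat$. If $g/g_\flat\to\infty$, choose $k\in k_1\mathbb N$ so that $G^\flat\to8$. In that case $\mathcal I_\kappa(p)\to(1+\sqrt{1+p})^{-2}$. In both cases $\varepsilon\lesssim l^\eta$, so $\hat m$ is bounded below by a fixed power of $\varepsilon$ and Proposition 4.2 applies.

Along a subsequence, $G^\flat\mathcal I_\kappa(p)$ converges locally uniformly to a function $F(p)$, analytic for $\operatorname{Re}p>0$. It is real for $p\ge0$, with $F(0)>1$ and $F(+\infty)=0$. Choose $p_0>0$ with $F(p_0)=1$, and a small circle around $p_0$ on which $F\ne1$.

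By (5.3), $(I-GT)^{-1}$ is uniformly bounded on this circle, while $(I-GT)e_{p_0}^+\to0$ at its center. Lemma 3.2 produces an eigenvalue with $\operatorname{Re}p>0$, that is, with $\operatorname{Re}\lambda>0$. ∎

*Proof of Corollary 2.1.* Lemma 5.1 gives $g_c\gtrsim g_0$. The remaining assertions follow from Theorems 2.1 and 2.2. ∎

## 6. Stability and Instability in a Container

Choose units with $\sigma=\nu=1$. Put $G=g\varrho_1$, $\theta=\overline\varphi'$ and $L=l^{-1}\Psi''(\overline\varphi)-l\Delta$. We argue along sequences with $l,m,l^2/m\to0$ and $G$ convergent.

For $f\in H^{-1}(\Omega)$, solve the resolvent problem for (3.1) with the force $f\mathbf e_3$ in place of $-G\phi\,\mathbf e_3$, and set $T(\lambda)f=-\phi$. With $E=(\phi,\mu)$ and $\mathcal D=\|\nabla\mathbf v\|^2+m\|\nabla\mu\|^2$, we have
$$\lambda\|\sqrt{\overline\rho}\,\mathbf v\|^2+\mathcal D+\bar\lambda E=\langle f,v_3\rangle,\qquad\lambda\phi+\theta v_3=m\Delta\mu.\tag{6.1}$$
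Let $\mathrm{tr}:H_0^1(\Omega)\to L^2(\Sigma)$ be the trace operator, which is compact. Multiplication by $\theta$ converges in norm to $b\,\mathrm{tr}^*\mathrm{tr}:H_0^1\to H^{-1}$. By (6.1), $\|T(\lambda)\|\lesssim1/|\lambda|$.

By transversality, a neighborhood of $\Sigma$ in $\Omega$ can be straightened to a cylinder by a diffeomorphism that preserves $x_3$ and fixes $\Sigma$. For $h\in H_0^1(\Sigma)$, let $\tilde h\in H_0^1(\Omega)$ be its constant extension along the cylinder, multiplied by a fixed cutoff in $x_3$.

**Lemma 6.1.** *Let $\phi,\mu\in H_0^1$ and $L\phi=\mu$. There is $h\in H_0^1(\Sigma)$ with*
$$\|\nabla h\|^2\lesssim E\lesssim\|\nabla\mu\|^2,\qquad\|\phi-\theta\tilde h\|^2\lesssim lE,\qquad\|\phi-\theta\tilde h\|_{-1}\lesssim l\|\nabla\mu\|.$$
*If $E$ is bounded and $h\rightharpoonup h_*$ in $H^1_0(\Sigma)$, then $\liminf E\ge s\|\nabla h_*\|^2$. If also $\mu\rightharpoonup\mu_*$ in $H_0^1(\Omega)$, then $-s\Delta h_*=b\,\mathrm{tr}\,\mu_*$.*

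*Proof.* Put $z=\phi/\theta$. Since $L\theta=0$, we have $E=l\int\theta^2|\nabla z|^2$. Let $h$ be the average of $z$ over $|x_3|<l$ in the cylinder. Then $\|\nabla h\|^2\lesssim E$.

Extend $z-\tilde h$ by zero. Apply Poincaré's inequality on $|x_3|<l$, and then Hardy's inequality in $x_3$ with the weight $\theta^2\asymp l^{-2}e^{-2a|x_3|/l}$. This gives
$$\int\theta^2|z-\tilde h|^2\lesssim l^2\int\theta^2|\nabla(z-\tilde h)|^2\lesssim lE.$$
Hence $\|\phi\|_{-1}\lesssim\sqrt E$, and so $E\lesssim\|\nabla\mu\|^2$.

Next let $\phi_1\in H_0^1$ solve $(a^2-l^2\Delta)\phi_1=l\mu$, so that $\|\phi_1\|\lesssim l\|\mu\|$. The remainder $\phi_2=\phi-\theta\tilde h-\phi_1$ solves
$$(a^2-l^2\Delta)\phi_2=(a^2-\Psi''(\overline\varphi))(\phi-\theta\tilde h)+l^2\theta'\partial_3\tilde h+l^2\operatorname{div}(\theta\nabla\tilde h).$$
Testing with $e^{2c|x_3|/l}\phi_2$ for small $c$ gives $\|e^{c|x_3|/l}\phi_2\|^2\lesssim lE$. Since $\|e^{-c|x_3|/l}\zeta\|\lesssim\sqrt l\,\|\nabla\zeta\|$ on $H_0^1$, we get $\|\phi_2\|_{-1}\lesssim l\sqrt E$.

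Finally, $z(x',ly)\to h_*$ in $L^2(\Theta^2dx'dy)$, and its horizontal gradient converges weakly in that space. This gives the lower bound for $E$. The limit equation follows by testing $L\phi=\mu$ with $\theta\,\omega(x_3)\xi(x')$, where $\xi\in C_c^\infty(\Sigma)$ and $\omega$ is a narrow cutoff equal to $1$ near $0$. ∎

**Lemma 6.2.** *Suppose that $\lambda\to0$, $\mathcal D\lesssim m$, and $f\to\mathrm{tr}^*F$ in $H^{-1}$ with $F\in H_0^1(\Sigma)$. Then $h\rightharpoonup h_*$, where $s\Delta h_*=F$, and $E\to-(h_*,F)$.*

*Proof.* We have $\mathbf v\to\mathbf 0$ in $H^1$, and along a subsequence $\mu\rightharpoonup\mu_*$ and $h\rightharpoonup h_*$. Test the momentum equation with the solenoidal fields
$$\mathbf z=\big(-\omega'(x_3)\,\boldsymbol\xi,\ \omega(x_3)\operatorname{div}\boldsymbol\xi\big),\qquad\boldsymbol\xi\in C_c^\infty(\Sigma)^2.\tag{6.2}$$
This shows that $b\,\mathrm{tr}\,\mu_*+F$ is constant on $\Sigma$. It is the trace of a function in $H_0^1(\Omega)$. Such traces are square integrable against $1/\operatorname{dist}(\cdot,\partial\Sigma)$, so the constant is zero. Now apply Lemma 6.1 and $\phi\to b\,\mathrm{tr}^*h_*$. ∎

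### 6.1. Proof of Theorem 2.3 for $g<g_1$

Suppose there are eigenvalues with $\operatorname{Re}\lambda\ge0$, and normalize $E=1$. Then $|\lambda|\lesssim1$. By Lemma 6.1 and $Gb<s\lambda_1$, we have $1-Gb\|h\|^2\ge c>0$ for small $l$. Since $l^2/m\to0$, Lemma 6.1 and (6.1) give
$$(\phi,v_3)=(\tilde h,\theta v_3)+o(\mathcal D)=-\bar\lambda\big(b\|h\|^2+o(1)\big)+O(\sqrt{m\mathcal D})+o(\mathcal D).$$
Therefore
$$\lambda\|\sqrt{\overline\rho}\,\mathbf v\|^2+\mathcal D+\bar\lambda\,(1-Gb\|h\|^2)=O(\sqrt{m\mathcal D})+o(\mathcal D+|\lambda|).$$
The real part gives $\mathcal D\lesssim m+o(|\lambda|)$, and the modulus gives $|\lambda|\lesssim\mathcal D+m$. Hence $\mathcal D+|\lambda|\lesssim m$.

Lemma 6.2 now applies with $F=-Gbh_*$. It yields $-s\Delta h_*=Gbh_*$, and $h_*\ne0$ because $E=1$. This contradicts $Gb<s\lambda_1$. ∎

### 6.2. Proof of Theorem 2.3 for $g_1<g<g_2$

Let $e$ be the normalized first eigenfunction of $\Sigma$, and put $\Pi\phi=b^{-1}\langle\phi,\tilde e\rangle\theta\tilde e$. We claim that, for small $l$,
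$$I-GT(0)\big[(1-t)I+t\Pi\big]$$
is invertible for all $t\in[0,1]$.

Suppose not, and normalize a null vector by $E=1$. Its force has the form $f=\theta\zeta+O(l\|\nabla\mu\|)$ in $H^{-1}$, with $\zeta$ bounded in $H_0^1$. Then (6.1) gives $\mathcal D\lesssim\sqrt{m\mathcal D}+o(\mathcal D)$, so $\mathcal D\lesssim m$. Lemma 6.2 produces $h_*\ne0$ and $t\in[0,1]$ with
$$-s\Delta h_*=Gb\big[(1-t)h_*+t(h_*,e)e\big].$$
This is impossible for $s\lambda_1<Gb<s\lambda_2$, which proves the claim.

The same argument with $f=\theta\tilde e$ shows that the nonzero eigenvalue of the rank-one operator $GT(0)\Pi$ tends to $Gb/(s\lambda_1)>1$. So the Leray–Schauder index of $I-GT(0)$ is $-1$. The index of $I-GT(\lambda)$ is $+1$ for large $\lambda>0$. Hence there is a positive eigenvalue. ∎

### 6.3. Proof of Theorem 2.3 for $g>g_2$

Write $v_3=\mathcal R(\lambda)f$. By (6.1), $\mathcal R:H^{-1}\to H_0^1$ is uniformly bounded and
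$$T(\lambda)=\lambda^{-1}b\,\mathrm{tr}^*\mathrm{tr}\,\mathcal R(\lambda)+o(1),$$
locally uniformly in $\operatorname{Re}\lambda>0$. Put $S(\lambda)=\lambda^{-1}b\,\mathrm{tr}\,\mathcal R(\lambda)\,\mathrm{tr}^*$. By Montel's theorem and the compactness of $\mathrm{tr}$, a subsequence converges locally uniformly in norm to a compact analytic family $S_*$. It is self-adjoint for $\lambda>0$ and tends to $0$ as $\lambda\to\infty$.

The span of the first two eigenfunctions of $\Sigma$ contains a function of mean zero. By approximation, there is $F=\operatorname{div}\boldsymbol\xi$ with $\boldsymbol\xi\in C_c^\infty(\Sigma)^2$ and $Gb\|F\|^2>s\|\nabla F\|^2$.

For $\lambda>0$, the velocity is determined by the symmetric form
$$\lambda\|\sqrt{\overline\rho}\,\mathbf z\|^2+\|\nabla\mathbf z\|^2+\big\langle(\lambda L^{-1}-m\Delta)^{-1}\theta z_3,\theta z_3\big\rangle.$$
The last term is at most $\lambda^{-1}(L\theta z_3,\theta z_3)$. For the field (6.2), this bound tends to $\lambda^{-1}s\|\nabla F\|^2$. So the largest eigenvalue of $S_*(\lambda)$ is at least
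$$\frac{b\|F\|^2}{C\lambda(1+\lambda)+s\|\nabla F\|^2},$$
which exceeds $1/G$ for small $\lambda$.

By continuity, $I-GS_*(\lambda_0)$ has a null vector $F_0\neq0$ for some $\lambda_0>0$. By the analytic Fredholm theorem, $I-GS_*$ is invertible on a small circle around $\lambda_0$. The identity
$$\big(I-G\lambda^{-1}b\,\mathrm{tr}^*\mathrm{tr}\,\mathcal R\big)^{-1}=I+G\lambda^{-1}b\,\mathrm{tr}^*(I-GS)^{-1}\mathrm{tr}\,\mathcal R$$
then bounds $(I-GT)^{-1}$ on that circle. Since $(I-GT(\lambda_0))\mathrm{tr}^*F_0\to0$, Lemma 3.2 gives an eigenvalue with positive real part. ∎

## Appendix A. Equilibrium Profiles

Since $\Psi''(\beta)>0$, we have $\Theta\asymp e^{-a|y|}$. For large $D$, phase-plane analysis gives the Neumann profile $\overline Q$, with $\|\overline Q-Q\|_{C^2(-D,D)}\lesssim e^{-cD}$; cf. [3]. Property (S) for $-\partial_y^2+\Psi''(Q)$ with Neumann conditions is [6, Lemma 2.1]. The min–max principle, with a cutoff of $\Theta$ as trial function, extends it to the potential $\Psi''(\overline Q)$ and to Dirichlet conditions.

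We next prove
$$2a^2\,\frac{\int J^2}{\int J}\ \ge\ a^2J(0)\ \ge\ \Theta(0)\ >\ \frac sb.\tag{A.1}$$
On $y>0$, the function $\varpi=-\Theta'/\Theta$ is positive and satisfies
$$\varpi'=\varpi^2-\Psi''(Q),\qquad\varpi''=2\varpi\varpi'-\Psi'''(Q)\Theta.$$
If $\varpi'\le0$ at some point, then $\varpi$ is strictly concave and decreasing from there on, and it becomes negative. So $\varpi$ increases, and its limit is $a$.

Thus $\Theta$ is log-concave and $\Theta\ge\Theta(0)e^{-a|y|}$, which gives $a^2J(0)\ge\Theta(0)$. On $y>0$, $J$ is the tail integral of a log-concave function, hence log-concave. Therefore $J(y)^2\ge J(0)J(2y)$. Integrating gives the first inequality in (A.1). The last one holds because $\Theta$ is maximal at $0$.

Finally, on $(0,\kappa)$,
$$0\le\zeta_1\le xe^{-x},\qquad|e_p|\le e_0\le2e^{-x}.\tag{A.2}$$
For the first bound, put $z=e^x\zeta_1$. Then $z''=(c_0+c_1x)e^{2x}$ has at most one zero, while $z'(0)=1$, $z'(\kappa)=0$ and $\int z'=0$. So $z'$ decreases to a negative minimum and then increases to $0$. Hence $0\le z\le x$.

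The second bound follows from $|e_p|''\ge|e_p|$ and the maximum principle. Applied on $(x_t,\kappa)$, it gives the first part of (4.8). The second part follows from the formula for $e_p$, since $\operatorname{Re}\sqrt{1+p}\ge|1+p|^{1/2}/\sqrt2$.

## Appendix B. The Tail Problem

**Lemma B.1.** *Problem (4.11) has a unique solution, and $u_*(+\infty)=-\pi c/(2a)$.*

*Proof.* Choose $t_0$ with $a^3e^{-t_0}=\Theta(0)$, and set $t=ay+t_0$, $W_*=a^{-2}W(t)$ and $u_*=a^{-1}u(t)$. The equations become
$$W''''=e^{-t}u,\qquad u''=e^{-t}W.$$
We must show that $u(+\infty)=-\pi c/2$ when $W''(+\infty)=c$.

*Uniqueness.* Let $(W,u)$ be real with $W'',u'\in L^2(\mathbb R)$. The function $\mathcal Q=W'W''-WW'''+uu'$ satisfies $\mathcal Q'=W''^2+u'^2$.

At $+\infty$, $W$ and $u$ grow at most polynomially. The equations then show that $W''$, $W'''$ and $u'$ decay exponentially. So $\mathcal Q(+\infty)=0$.

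On unit intervals moving to $-\infty$, $e^{-t}u$ is bounded in $H^{-2}$ and $e^{-t}W$ is bounded in $H^{-1}$. Since $u'$ and $W''$ tend to $0$ in $L^2$ there, $u\to0$ in $H^1$ and $W\to0$ in $H^2$ on these intervals. Smooth local averages of $\mathcal Q$ thus tend to $0$, and $\mathcal Q(-\infty)=0$.

Hence $W''=u'=0$, and the equations give $W=u=0$.

*Existence.* Put
$$\widehat W(z)=8^z\,\Gamma\Big(\frac z2\Big)^4\Gamma\Big(\frac{z+1}2\Big)^2\sin\pi z,\qquad\widehat u(z)=\frac{\widehat W(z+1)}{z^2}.$$
Then $\widehat W(z+2)=z^4(z+1)^2\widehat W(z)$, that is, $z^4\widehat W(z)=\widehat u(z+1)$. Both functions are analytic for $\operatorname{Re}z>0$ and decay exponentially in vertical strips. Therefore
$$(W,u)(t)=\frac1{2\pi i}\int_{\operatorname{Re}z=1}\big(\widehat W,\widehat u\big)(z)\,e^{zt}\,dz$$
solves the system and decays exponentially, with all derivatives, as $t\to-\infty$.

Near $z=0$ we have $\widehat W\sim16\pi^2z^{-3}$ and $\widehat u\sim-8\pi^3z^{-1}$. Moving the contour to $\operatorname{Re}z=-\frac12$ gives $W''\to16\pi^2$ and $u\to-8\pi^3$ as $t\to+\infty$, with exponential rates. The ratio of these limits is $-\pi/2$. ∎
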